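\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kr}{\widetilde{Kh}}
\newcommand{\BN}{\widetilde{BN}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\dalt}{\operatorname{dalt}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Twisted links and closed 3-braids]{The Khovanov width of twisted links and the Turaev genus of closed $3$-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lowrance showed that twisting at a width-preserving crossing does not change Khovanov width. He computed the width of closed $3$-braids and obtained their Turaev genus up to an error of one. We remove the hypothesis from the twisting theorem, and we remove the error for every $3$-braid that is not strongly quasipositive up to conjugacy and mirror image. For these braids the Turaev genus and the dealternating number both equal the number of full twists in Murasugi's normal form. The proof uses Heegaard Floer homology to constrain state surfaces, together with a Bennequin-type inequality for nonorientable surfaces.
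\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset S^3$ be an oriented link. Its reduced Khovanov homology $\Kr(L)$ has a homological grading $i$ and a quantum grading $j$, and we set $\delta=j-2i$. If $\delta_{\min}$ and $\delta_{\max}$ are the extreme $\delta$-gradings in which $\Kr(L)$ is nonzero, then the {\it Khovanov width} of $L$ is $w_{Kh}(L)=\frac12(\delta_{\max}-\delta_{\min})+2$. This is the width of the unreduced theory \cite[Corollary 2.3]{low}. It bounds the Turaev genus $g_T$ and the dealternating number \cite{cks,ak}:
$$w_{Kh}(L)-2\le g_T(L)\le \dalt(L).$$
Here $\dalt(L)$ is the least number of crossing changes that make some diagram of $L$ alternating.

Lowrance \cite{low} proved that $w_{Kh}$ is unchanged when a {\it width-preserving} crossing is extended to an alternating rational tangle, and he used this to compute the width of every closed $3$-braid. Let $h=(\sigma_1\sigma_2)^3$. His results also give the Turaev genus, except for some of the braids which, up to conjugacy and mirror image, have the form
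\begin{equation}\label{form}
\beta=h^n\,\sigma_1^{a_1}\sigma_2^{-1}\sigma_1^{a_2}\sigma_2^{-1}\cdots\sigma_1^{a_b}\sigma_2^{-1},\qquad n,b\ge1,\quad a_i\ge0 .
\end{equation}
This family contains every pseudo-Anosov $3$-braid with a nonzero number of full twists in Murasugi's normal form \cite{mur}. Its closures satisfy $n-1\le g_T\le n$, and the question of which value occurs is left open in \cite[Section 4.3]{low}.

In this paper we prove the following.
\begin{itemize}
\item If $b>3n$, then the closure of \eqref{form} has $g_T=\dalt=n$. If $b\le 2n+1$, then it has $g_T=\dalt=n-1$ (Theorem \ref{main}).
\item If a $3$-braid has $n$ full twists in Murasugi's normal form, and neither it nor its mirror is conjugate to a strongly quasipositive braid, then its closure has $g_T=\dalt=|n|$ (Corollary \ref{nonsqp}).
\item Replace any crossing of any diagram by an arbitrary rational tangle. Apart from at most two exceptional slopes, the Khovanov width takes one value or two consecutive values, each on an arc of slopes (Theorem \ref{twist}).
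\end{itemize}
The first statement is the main result. It does not cover the strongly quasipositive braids with $2n+2\le b\le 3n$, which we have not been able to settle.

Exact values were previously known in the following cases. Abe and Kishimoto \cite{ak} treated many positive $3$-braids, and Tru\"ol \cite{tru} treated all positive $3$-braid knots; this is the range $b\le 2n$. Abe and Kishimoto also found the upper bound for $b=2n+1$ when every $a_i$ is zero. For $n=1$, Stoimenow's classification of alternating links of braid index three \cite{sto} decides the Turaev genus. We know of no earlier proof that $g_T=n$ for a braid \eqref{form} with $n\ge2$. The width gives only $n-1$ for these braids. When $b\le 4n$ they are quasipositive, so the concordance bounds of \cite{dl,jkk} also give only $n-1$.

For the twisting theorem, the closest earlier work is that of Watson \cite{wat}, who bounded the width of rational fillings and studied its variation over the integer fillings, and of Kotelskiy, Watson and Zibrowius \cite{kwz}, who described the set of thin fillings using immersed curves.

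Section \ref{background} collects the results we use. Section \ref{twisted} proves the twisting theorem. In Section \ref{states} we show that certain state surfaces contain no positive M\"obius band. In Section \ref{braids} we study such surfaces for closed $3$-braids and compute the Turaev genus.

\section{Background}\label{background}

\subsection{Diagrams}
Let $D$ be a connected oriented diagram of $L$ with $c_+$ positive and $c_-$ negative crossings, and let $\ol D$ be its mirror. The $0$-resolution of a positive crossing is the oriented one. Let $s_0$ and $s_1$ be the numbers of circles in the all-$0$ and all-$1$ resolutions, and put
$$u(D)=1+c_+-s_0,\qquad\text{so that}\qquad u(\ol D)=1+c_--s_1 .$$
The genus $g(D)$ of the Turaev surface of $D$ satisfies
\begin{equation}\label{genus}
2g(D)=u(D)+u(\ol D),
\end{equation}
and $g_T(L)$ is the minimum of $g(D)$. One has $g(D)=0$ exactly when $D$ is a connected sum of alternating diagrams \cite{dfk}.

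\begin{proposition}[\cite{cks,dl}]\label{support}
If $\Kr^\delta(L)\ne0$, then $-u(\ol D)\le\delta\le u(D)$. Moreover, $u(D)$ and all the gradings $j$ and $\delta$ have the same parity.
\end{proposition}

The braid \eqref{form} has writhe $w=6n+a-b$, where $a=\sum a_i$.

\begin{proposition}[{\cite[Propositions 4.7 and 4.8]{low}}]\label{lowrance}
The closure of \eqref{form} has $\delta_{\min}=w-2n$.
\end{proposition}

A checkerboard shading of $D$ gives a Tait graph, with a vertex for each shaded region and an edge for each crossing. Call an edge {\it positive} if the $0$-resolution deletes it and {\it negative} if the $0$-resolution contracts it. A diagram whose edges are all positive is alternating.

\subsection{Spanning surfaces}
A {\it spanning surface} for $L$ is a compact surface $F\subset S^3$ with $\partial F=L$ and no closed components. It may be disconnected or nonorientable. Let $e(F)$ be the total linking number of $L$ with a parallel push-off of $L$ into $F$, and put
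$$u(F)=1-\chi(F)+\tfrac12e(F).$$
Quantities of this kind appear in the characterizations of alternating links by Greene \cite{gre} and Howie \cite{how}; see also \cite{kpsr}.

The {\it state surface} $F_D$ consists of disjoint disks below the projection sphere, bounded by the circles of the all-$0$ resolution, and a half-twisted band at each crossing. It has $\chi(F_D)=s_0-c_+-c_-$ and $e(F_D)=-2c_-$. Hence $u(F_D)=u(D)$.

For connected $F$, let $X(F)$ be the double cover of $B^4$ branched along a pushed-in copy of $F$. Its boundary is the branched double cover $\Sigma(L)$. Its intersection form is the Gordon--Litherland form on $H_1(F)$, which reduces mod $2$ to the intersection pairing of curves \cite{gl}. If $G$ is a connected subsurface of $F$, then $X(G)$ embeds in $X(F)$.

A {\it positive M\"obius band} is an unknotted M\"obius band $M$ with a single half twist and $e(M)=2$. For such a band, $X(M)$ is a punctured $\mathbb{CP}^2$. A {\it flat annulus} is an annulus $G$ isotopic into a plane, and then $X(G)=S^2\times D^2$. We call a spanning surface {\it admissible} if it contains no positive M\"obius band and no flat annulus with nonseparating core.

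\subsection{Heegaard Floer homology}
Here and in Section \ref{states}, coefficients are in $\mathbb F=\mathbb Z/2$. We regard $X(F)$, with a ball removed, as a cobordism from $S^3$ to $\Sigma(L)$. We use the following facts.
\begin{enumerate}
\item[(F1)] A diagram $D$ determines a filtered complex whose $E_1$ page is the reduced Khovanov complex of $D$ and whose homology is $\HF(-\Sigma(L))$ \cite{os}.
\item[(F2)] Reidemeister moves induce isomorphisms of these spectral sequences from $E_2$ on, and on $E_2$ they are the usual maps on $\Kr$ \cite{bhl}.
\item[(F3)] For the closure of an $m$-braid of writhe $w$, Plamenevskaya's class $\psi\in\Kr^{0,w-m+1}(L)$ \cite{pla} is a cycle on every page \cite{bal}.
\item[(F4)] If $g(D)=0$, then $\Sigma(L)$ is an L-space and the spectral sequence collapses at $E_2$. Also $X(F_D)$ is negative definite and sharp, so the images of the maps $\widehat F_{X(F_D),\mathfrak s}$ span $\HF(\Sigma(L))$. This is \cite[Section 3]{os}, applied to the alternating summands of $D$.
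\item[(F5)] The maps $\widehat F_{X,\mathfrak s}$ satisfy duality, the composition law and the blow-up formula, and only finitely many of them are nonzero for a given $X$. They vanish for cobordisms from $S^3$ to $S^3$ with $b_2^+>0$ \cite{os4}.
\end{enumerate}

\section{Twisted links}\label{twisted}

Let $x$ be a crossing of a diagram $D$, shaded so that $x$ is a positive edge. For $\tau\in\mathbb Q\cup\{\infty\}$, let $D(\tau)$ be obtained by replacing $x$ with the alternating rational tangle of fraction $\tau$. We normalize so that $D(1)=D$, while $D(0)$ deletes the edge $x$ and $D(\infty)$ contracts it. The twisted diagrams of \cite{low} are those with $0<\tau<\infty$. After Reidemeister II moves away from $x$, we may assume that every $D(\tau)$ is connected.

Let $p(t)=\cot\pi t$ be the universal covering of the circle $\mathbb R\cup\{\infty\}$, and let $\mathcal Q=p^{-1}(\mathbb Q\cup\{\infty\})$.

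\begin{lemma}\label{lift}
There are groups $H(t)$, for $t\in\mathcal Q$, with the following properties. The sequence $H(t+k)$, $k\in\mathbb Z$, lists the diagonals of $\Kr(D(p(t)))$ in order of decreasing $\delta$. If $t_1<t_2<t_3<t_1+1$ lie over the vertices of a Farey triangle, then there is an exact sequence
$$\cdots\to H(t_1)\to H(t_2)\to H(t_3)\to H(t_1+1)\to\cdots.$$
\end{lemma}

\begin{proof}
For a connected diagram whose Tait graph $G$ has $V$ vertices and $E_-$ negative edges, let $K^\varepsilon(G)$ be its reduced homology in grading $\delta=\varepsilon+c_+-V-E_-$. This group is independent of orientations and vanishes for even $\varepsilon$. It is unchanged by removing a kink that is a positive edge. The skein exact sequences \cite[Theorem 2.4]{low} at a positive edge $y$ and a negative edge $z$ become
\begin{gather}
K^\varepsilon(G/y)\to K^\varepsilon(G)\to K^\varepsilon(G-y)\to K^{\varepsilon-2}(G/y),\label{pos}\\
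K^\varepsilon(G-z)\to K^\varepsilon(G)\to K^{\varepsilon-2}(G/z)\to K^{\varepsilon-2}(G-z).\label{neg}
\end{gather}

For $0\le t\le\frac12$, set $H(t+k)=K^{1-2k}(D(p(t)))$. Let $\tau_1>\tau_2>\tau_3$ be a Farey triangle in $[0,\infty]$. The tangle $\tau_2$ has only positive edges, and contracting or deleting its innermost edge gives $\tau_1$ or $\tau_3$, up to kinks. So \eqref{pos} is the required sequence.

For $\frac12\le t\le1$, use the opposite shading, in which the tangles again have positive edges. Shift the grading so that the two definitions agree at $t=\frac12$. By \eqref{neg}, applied to $D(-1)$, they also agree at $t=1$. Every Farey triangle lies over one of these two intervals.
\end{proof}

\begin{theorem}\label{twist}
For every diagram $D$ and crossing $x$, there is a bounded open interval $I\subset\mathbb R$ such that
$$w_{Kh}(D(\tau))=1+\#\bigl(p^{-1}(\tau)\cap I\bigr)$$
for every $\tau\in\mathbb Q\cup\{\infty\}$ outside $p(\partial I)$. For rational or infinite $\tau$ in $p(\partial I)$, the width is at most $1+\#(p^{-1}(\tau)\cap\ol I)$.
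\end{theorem}

\begin{proof}
Suppose that $t<t'<t+1$ lie over Farey neighbors and that $H(t)=H(t')=0$. Taking mediants repeatedly in Lemma \ref{lift} shows that $H$ vanishes on $[t,t']$. Since $H$ vanishes at all but finitely many lifts of $0$ and $\infty$, the set $Z=\{t:H(t)\ne0\}$ is bounded. Let $I=(\theta_-,\theta_+)$, where $\theta_-=\inf Z$ and $\theta_+=\sup Z$.

Suppose that $s\in\mathcal Q\cap(\theta_+-1,\theta_+)$ and $H(s)=0$. Then $H(s+1)=0$ as well. The lifts to $(s,s+1)$ of the Farey neighbors of $p(s)$ form an increasing sequence $t_k$, $k\in\mathbb Z$, which converges to $s$ at one end and to $s+1$ at the other. Lemma \ref{lift} gives $H(t_k)\cong H(t_{k+1})$ for all $k$. These groups vanish for large $k$, so they all vanish. Hence $H$ vanishes on $[s,s+1]$, which contradicts $s<\theta_+<s+1$.

Thus $Z$ contains $\mathcal Q\cap(\theta_+-1,\theta_+)$. In the same way it contains $\mathcal Q\cap(\theta_-,\theta_-+1)$. So if $\tau\notin p(\partial I)$, the first and last lifts of $\tau$ in $I$ are the extreme nonzero diagonals of $\Kr(D(\tau))$. The last assertion holds because $Z\subset\ol I$.
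\end{proof}

\begin{remark}
The number of lifts in $I$ takes at most two values, which are consecutive, and it changes only at $p(\partial I)$. The proof applies equally to coefficients in a field and to odd Khovanov homology.
\end{remark}

\section{State surfaces}\label{states}

This section proves the following theorem. The inequality in it follows from known bounds on Rasmussen's invariant; the new part is the case of equality.

\begin{theorem}\label{admissible}
Let $L$ be the closure of an $m$-braid of writhe $w$, and let $D$ be any connected diagram of $L$. Then $u(D)\ge w-m+1$. If equality holds, then $F_D$ is admissible.
\end{theorem}

As in Lobb's estimate \cite{lobb}, give positive crossings of $D$ the oriented resolution, one at a time, for as long as the diagram can be kept connected. Suppose $r$ crossings are resolved. Call the resulting diagram $D'$ and its link $L'$. Then $u(D')=u(D)-r$, every positive crossing of $D'$ is nugatory, and $F_D$ is obtained from $F_{D'}$ by attaching $r$ bands.

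Projection onto a face of the cube of resolutions gives a chain map $\pi$ from the complex of $D$ to that of $D'$. It preserves $i$ and lowers $j$ by $r$. Use Reidemeister moves to transport $\psi$ from the closed braid diagram to $\Kr(D)$.

\begin{lemma}\label{survive}
We have $u(D)\ge w-m+1$. If equality holds, then $g(D')=0$ and $\pi_*\psi\neq0$.
\end{lemma}

\begin{proof}
We use reduced Bar-Natan homology $\BN$ \cite{bn}, built from the algebra $\mathbb F[H][x]/(x^2+Hx)$. Multiplication by $H$ lowers $j$ by $2$, and setting $H=0$ recovers the Khovanov complex.

Every oriented diagram has a canonical cycle in homological grading $0$. It labels the Seifert circles alternately by $x$ and $x+H$, with $x$ on the marked circle. Its class is not $H$-torsion, and after inverting $H$ the Reidemeister maps preserve it up to a unit \cite{ras,tur}. For the closed braid diagram it has $j=w-m+1$ and reduces to $\psi$; compare \cite{lns}. The map $\pi$ sends the canonical cycle of $D$ to that of $D'$. We obtain a nonzero class
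$$z\in\BN^{0,\,w-m+1-r}(L')$$
whose reduction mod $H$ is $\pi_*\psi$.

Untwisting the nugatory positive crossings of $D'$ gives a negative diagram with $c_-$ crossings and $s_1(D')$ Seifert circles. Its chain group in homological grading $0$ is supported in $j\le s_1(D')-c_--1=-u(\ol{D'})$. Using \eqref{genus}, we get
$$w-m+1-r\le -u(\ol{D'})=u(D')-2g(D')=u(D)-r-2g(D').$$
This proves the inequality. If equality holds, then $g(D')=0$ and $z$ lies in the highest possible quantum grading. So $z$ is not divisible by $H$, and $\pi_*\psi\ne0$.
\end{proof}

\begin{lemma}\label{nonzero}
If $u(D)=w-m+1$, then $\widehat F_{X(F_D),\mathfrak s}\neq0$ for some Spin$^c$ structure $\mathfrak s$.
\end{lemma}

\begin{proof}
Write $X(F_D)=X(F_{D'})\cup W$, where $W$ is the cobordism from $\Sigma(L')$ to $\Sigma(L)$ given by the $r$ bands. Let $\mathcal C(D)$ be the filtered complex of (F1). Its quotient on the face where the $r$ chosen coordinates are $0$ is $\mathcal C(D')$, and the projection $\Pi\colon\mathcal C(D)\to\mathcal C(D')$ induces $\pi$ on $E_1$.

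By (F2) and (F3), the class $\psi$ is represented by a cycle of $\mathcal C(D)$. By Lemma \ref{survive} and (F4), its image is nonzero in $E_2(D')=E_\infty(D')$. Hence $\Pi$ is nonzero on homology.

We recall from the proof of \cite[Theorem 4.1]{os} how the homology of $\mathcal C(D)$ is identified. The cube $\{0,1\}^c$ is enlarged to $\{\infty,0,1\}^c$, where $c$ is the number of crossings and $\infty$ leaves a crossing unresolved. In each coordinate, the part of the differential that goes from $\infty$ to $\{0,1\}$ is a quasi-isomorphism. Composing these maps, one coordinate at a time, gives a quasi-isomorphism $\Psi\colon\widehat{CF}(-\Sigma(L))\to\mathcal C(D)$.

Take the $r$ chosen coordinates first. Then $\Pi\Psi=\Psi'f$, where $\Psi'$ is the corresponding map for $D'$ and $f$ is the composite of the $r$ two-handle maps from $\infty$ to $0$. So $f$ is nonzero on homology. It is the map induced by $W$, viewed as a cobordism from $-\Sigma(L)$ to $-\Sigma(L')$. By duality, some map $\widehat F_{W,\mathfrak t}\colon\HF(\Sigma(L'))\to\HF(\Sigma(L))$ is nonzero. The lemma now follows from (F4) and the composition law.
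\end{proof}

\begin{proof}[Proof of Theorem \ref{admissible}]
Assume that equality holds, and let $X=X(F_D)$. If $F_D$ contains a positive M\"obius band, then $X$ has a $\mathbb{CP}^2$ summand. By (F5), all the maps $\widehat F_{X,\mathfrak s}$ then vanish, contrary to Lemma \ref{nonzero}.

If $F_D$ contains a flat annulus with nonseparating core, then $X$ contains a sphere $S$ of square zero that has odd intersection with some class. We use an argument of Fintushel and Stern \cite{fs}. By the blow-up formula, $X\#\ol{\mathbb{CP}}{}^2$ has a Spin$^c$ structure $\mathfrak t$ with nonzero map. Tubing the exceptional sphere to $k$ parallel copies of $S$ gives a sphere $E_k$ of square $-1$. The blow-up formula for $E_k$ shows that $\langle c_1(\mathfrak t),E_k\rangle=\pm1$, and that there is a Spin$^c$ structure with nonzero map and first Chern class $c_1(\mathfrak t)\pm2PD(E_k)$. As $k$ varies this gives infinitely many such structures, contrary to (F5).
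\end{proof}

\section{Applications to 3-braids}\label{braids}

A $3$-braid is {\it strongly quasipositive} if it is a product of the band generators $\sigma_1$, $\sigma_2$ and $\sigma_2\sigma_1\sigma_2^{-1}$. With three punctures on a circle, these are the positive half twists along the sides of the inscribed triangle. Conjugation by the rotation $\sigma_1\sigma_2$ permutes them.

\subsection{Spanning surfaces of closed 3-braids}

\begin{theorem}\label{benn}
Let $L$ be the closure of a $3$-braid $\beta$ of writhe $w$. If $L$ has an admissible spanning surface $F$ with $u(F)\le w-2$, then $\beta$ is conjugate to a strongly quasipositive braid.
\end{theorem}

The proof examines the intersections of $F$ with the disk fibers of the braid axis. This method goes back to Bennequin \cite{ben} and Birman and Menasco \cite{bm} for orientable surfaces, and to Floyd and Hatcher \cite{fh} for punctured torus bundles.

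Identify each disk fiber, or {\it page}, with the unit disk, so that its boundary is the axis. The link meets each page in three {\it punctures}, and positive half twists are counterclockwise. Put $F$ in general position. It meets the axis in $k$ equally spaced points, called {\it feet}. It is tangent to the pages only at finitely many centers and saddles, which lie in distinct pages and away from $L$.

A regular page meets $F$ in circles and arcs. An {\it a-arc} joins a puncture to a foot, a {\it b-arc} joins two feet, and an {\it s-arc} joins two punctures. There are either three a-arcs, or one a-arc and one s-arc. In particular $k$ is odd. A circle is {\it essential} if it encloses a puncture, in which case it encloses exactly the two ends of the s-arc.

Among all admissible spanning surfaces with $u\le w-2$, choose $F$ with $k$ minimal.

\begin{lemma}\label{minimal}
\begin{enumerate}
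\item Every b-arc has a puncture on each side.
\item No b-arc meets an essential circle at a saddle.
\item Every b-arc, followed through the pages, eventually meets another arc at a saddle.
\end{enumerate}
\end{lemma}

\begin{proof}
We may compress $F$ along inessential circles, innermost first, and discard any closed components that appear. Each compression raises $\chi$ by $2$ and creates at most one closed component, so $u$ does not increase. Admissibility is preserved, because curves in the new surface can be pushed off the new disks.

If (1) fails, compress the circles on the empty side of the b-arc. Pushing an outermost b-arc on that side across the axis then lowers $k$. A saddle as in (2) would move two punctures from one side of the b-arc to the other, and so would contradict (1). If (3) fails, the b-arc keeps its feet for a full revolution and meets only inessential circles. After compressing along these circles, its feet lie on a closed component. Discarding that component lowers $k$.
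\end{proof}

Thus each b-arc cuts off exactly one puncture together with its a-arc; we say that it {\it surrounds} the a-arc. Put $J=(k-3)/2$. The arcs in a page form a system of one of two types.
\begin{itemize}
\item {\it Type I:} an s-arc, and an a-arc surrounded by $J+1$ nested b-arcs.
\item {\it Type II:} three a-arcs, surrounded by $j_1,j_2,j_3$ nested b-arcs, where $j_1+j_2+j_3=J$.
\end{itemize}
Allowing the punctures to move, we can isotope each system to a {\it standard position}. There the a-arcs are short radial segments of a fixed length. The s-arc, if present, is a short segment diametrically opposite the a-arc and symmetric about that diameter.

Each puncture $z_i$ carries the direction of the arc that ends there. For a motion of the punctures and their directions, let $\rho$ be the total number of counterclockwise turns made by the three directions, and put
$$\omega=\frac1\pi\sum_{i<j}\Delta\arg(z_i-z_j),\qquad \kappa=\frac12(\rho-\omega).$$
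Over a full revolution we have $\omega=w$ and $e(F)=w+\rho$.

Up to homotopy, an isotopy from a standard system to itself is a number of half turns of the s-arc. A half turn has $\rho=\omega=1$, so such an isotopy has $\kappa=0$. Hence every saddle has a well-defined value of $\kappa$: it is computed along the motion from the standard position before the saddle to the standard position after it. Since $\chi(F)=k+\#\text{centers}-\#\text{saddles}$, we obtain
\begin{equation}\label{count}
u(F)-w=1-k-\#\text{centers}+\sum_{\text{saddles}}(1+\kappa).
\end{equation}
We call $1+\kappa$ the {\it cost} of the saddle.

\begin{lemma}\label{saddles}
Every saddle that involves an arc is one of the following.
\begin{enumerate}
\item[(S1)] Two a-arcs with adjacent feet exchange their punctures by a half twist. The cost is $0$ if the half twist is positive and $2$ if it is negative.
\item[(S2)] An a-arc that is not surrounded meets the outermost b-arc around a second a-arc. Its foot slides one step, and the new b-arc surrounds the third a-arc. The cost is $(k-1)/2k$ for a counterclockwise slide and $(3k+1)/2k$ for a clockwise slide.
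\item[(S3)] Two a-arcs with adjacent feet become an s-arc and a b-arc, or the reverse. The cost is $1$.
\item[(S4)] The a-arc meets the s-arc, and $k=1$. The cost is $0$ or $2$.
\item[(S5)] An arc meets itself and remains a single arc. The cost is nonnegative.
\item[(S6)] An arc absorbs or emits a circle. Here $\kappa=0$, unless $k=1$, the arc is the a-arc and the circle is essential. In that case $\kappa=\pm2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A saddle is a band surgery along a guiding arc in the page. We draw the boundary of the page at the bottom, so that the counterclockwise direction is to the right. To compute $\rho$ and $\omega$, we pull each puncture back along its new arc. Reflecting the picture changes the sign of $\kappa$, and so does reversing the saddle.

Suppose first that the guiding arc joins two different arcs. If it is parallel to the segment of the boundary between two adjacent feet, the result violates Lemma \ref{minimal}(1). This excludes saddles between two b-arcs, and between an a-arc and a b-arc surrounding it. The following possibilities remain.

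Two a-arcs that are not surrounded have adjacent feet. Suppose the guiding arc joins their left sides. The new arc from the left puncture makes one clockwise turn and runs to the right foot. The new arc from the right puncture passes above it to the left foot, with no net turning. Thus $(\rho,\omega)=(-1,1)$. Joining the right sides is the mirror image. This is (S1).

Joining the two outer sides gives (S3). This move is symmetric under a reflection, so $\kappa=0$. Up to half turns of the s-arc, every saddle between the s-arc and a b-arc is the reverse of this move.

Suppose the guiding arc leaves the left side of an a-arc, passes over its puncture, and ends on the b-arc to the right. The new a-arc makes one clockwise turn and runs to the next foot. The puncture moves through $1/k$ of a circle, so by the inscribed angle theorem its direction from each other puncture changes by $\pi/k$. Thus $(\rho,\omega)=(-1+1/k,\,2/k)$. This move and its mirror image are (S2).

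The a-arc can reach the s-arc only if $k=1$. Up to half turns of the s-arc there is one guiding arc from each side of the a-arc. For the left side, the puncture of the a-arc is exchanged counterclockwise with the left end of the s-arc, and the two directions turn by $-\frac34$ and $-\frac14$. Thus $(\rho,\omega)=(-1,1)$. This gives (S4).

Next suppose that the guiding arc joins opposite sides of one arc, which cannot be a b-arc. Together with a segment of that arc it forms a loop $\gamma$ enclosing one end of the arc. The new arc spirals twice around the inside of $\gamma$. To straighten it we rotate the inside of $\gamma$ through $2\epsilon$ turns, where $\epsilon=\pm1$. A neighborhood of $\gamma$ in $F$ is a M\"obius band $M$, whose isotopy class does not depend on what $\gamma$ encloses. The same saddle on the closed $1$-braid sweeps out a copy of $M$. So $M$ is an unknotted band with a single half twist and $e(M)=2\epsilon$, and admissibility gives $\epsilon=-1$. If $\gamma$ encloses one puncture, then $(\rho,\omega)=(-2,0)$ and the cost is $0$. Otherwise it encloses all three, $(\rho,\omega)=(-6,-12)$, and the cost is $4$. This is (S5).

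The remaining saddles absorb or emit a circle. An inessential circle does not affect the isotopy class of the arcs. A saddle between the s-arc and an essential circle is symmetric under a reflection, so $\kappa=0$. By Lemma \ref{minimal}(2), the only other case involves the a-arc, which requires $k=1$. If the a-arc absorbs an essential circle from its left side, then its puncture travels once counterclockwise around the s-arc with no net turning. Thus $(\rho,\omega)=(0,4)$ and $\kappa=-2$. The other cases follow by reflection and reversal.
\end{proof}

\begin{lemma}\label{circles}
The centers, the saddles involving only circles, and the saddles (S6) together make a nonnegative contribution to \eqref{count}.
\end{lemma}

\begin{proof}
Consider the components of the intersections of $F$ with the pages that contain no foot or puncture. Their union is an open subsurface of $F$. Let $Z$ be one of its components. It has $\ell\ge1$ ends, each at a saddle (S6). These $\ell$ saddles and the tangencies in $Z$ contribute
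$$\ell-\chi(Z)+\sum\kappa\ \ge\ 2\ell-2+\sum\kappa .$$
If $k\ge3$, every $\kappa$ here is zero and we are done.

Let $k=1$. A circle in a regular page is the core of a flat annulus in $F$, so it separates its component of $F$. All the a-arcs pass through the single foot. Hence at most one end of $Z$ lies on an a-arc, and $\sum\kappa\ge-2$. This suffices if $\ell\ge2$.

If $\ell=1$, then $Z$ is built from disks, annuli and pairs of pants glued along separating circles, so it is a disk. The circle at its end therefore has linking number zero with $L$ and is inessential. Thus $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{benn}]
Let $C$ be the total cost of the saddles (S1)--(S5), all of which have nonnegative cost. By \eqref{count}, Lemma \ref{circles} and the assumption $u(F)\le w-2$,
\begin{equation}\label{budget}
C\le k-3=2J .
\end{equation}
In particular $k\ge3$. Let $N_+$ and $N_-$ be the numbers of counterclockwise and clockwise slides. We claim that the slides alone cost at least $2J$, and strictly more if $N_+<N_-$. If $J=0$ there are no slides, so assume $J\ge1$.

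The {\it state} of a system of type II is the set of feet of its a-arcs. A system of type I is given the state of the type II system related to it by (S3). Only slides change the state. Call a state a {\it corner} if two of the $j_i$ vanish. There are $k$ corners, one for each position of the surrounded foot.

A state in which some $j_i$ vanishes admits exactly one slide in each direction. Starting at a corner, $J$ counterclockwise slides lead to the next corner and advance the surrounded foot by $J+1=(k-1)/2$ steps. This number is prime to $k$. So the states reachable from a corner form a single cycle of length $kJ$, on which the corners are spaced $J$ apart.

Consider a b-arc that is innermost around its a-arc. It can meet another arc only in a slide, and that slide ends at a corner in which a different a-arc is surrounded. By Lemma \ref{minimal}(3), the state therefore reaches a corner at some time. Applying the same observation at that corner, it also reaches a different corner.

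The states thus trace a closed walk on the cycle that visits two corners. Write $N_+-N_-=dkJ$, where $d\in\mathbb Z$ is the winding number of the walk.
\begin{itemize}
\item If $d=0$, then $N_+=N_-\ge J$, and the slides cost $2N_+\ge2J$.
\item If $d>0$, then $N_+\ge kJ$, and they cost at least $J(k-1)/2\ge2J$.
\item If $d<0$, then $N_-\ge kJ$, and they cost at least $J(3k+1)/2>2J$.
\end{itemize}
This proves the claim.

By \eqref{budget}, we have $N_+\ge N_-$, and every saddle of type (S1), (S3) or (S5) has cost zero. So (S3) does not occur. By Lemma \ref{minimal}(3), no system then has type I, since its outermost b-arc can meet another arc only in (S3).

The punctures may therefore be kept on a circle, apart from positive half twists between neighbors. Their motion along the circle amounts to $(\sigma_1\sigma_2)^{(N_+-N_-)/k}$, and the exponent is nonnegative. Since $\sigma_1\sigma_2$ permutes the band generators, $\beta$ is conjugate to a product of band generators.
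\end{proof}

\begin{corollary}\label{ubound}
Let $\beta$ be a $3$-braid of writhe $w$ that is not conjugate to a strongly quasipositive braid. Then every connected diagram $D$ of its closure has $u(D)\ge w$.
\end{corollary}

\begin{proof}
By Theorem \ref{admissible} and Proposition \ref{support}, $u(D)\ge w-2$ and $u(D)\equiv w\pmod 2$. If $u(D)=w-2$, then $F_D$ is admissible and $u(F_D)=w-2$, contrary to Theorem \ref{benn}.
\end{proof}

\subsection{Dealternating diagrams}

The next proposition extends constructions of Abe and Kishimoto \cite{ak}. The case that is new is $b=2n+1$ with $a>0$.

\begin{proposition}\label{upper}
Let $L$ be the closure of \eqref{form}. Then $\dalt(L)\le n$. If $b\le2n+1$, then $\dalt(L)\le n-1$.
\end{proposition}

\begin{proof}
The braid relation gives
$$h\,\sigma_2^{-1}\sigma_1^{q}\sigma_2^{-1}=\sigma_1\sigma_2^{q+2}\sigma_1,\qquad
h\,\sigma_2^{-1}=\sigma_1^2\sigma_2\sigma_1^2,\qquad
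h\,\sigma_2^{q}=\sigma_1\sigma_2^2\sigma_1\sigma_2^{q+2}.$$
Use the central factors $h$ to absorb letters $\sigma_2^{-1}$, two at a time while this is possible. Use the last two identities for any factors $h$ that remain. The result has $n$ syllables that are positive powers of $\sigma_2$, together with $\max(b-2n,0)$ letters $\sigma_2^{-1}$ and positive powers of $\sigma_1$.

Shade the closed braid so that the letters $\sigma_1$ are the spokes of a wheel and the letters $\sigma_2^{\pm1}$ form its rim. Then $\sigma_1$ and $\sigma_2^{-1}$ are positive edges, and a syllable $\sigma_2^q$ is a path of $q$ negative edges. This path is the rational tangle $-1/q=-1+(q-1)/q$. So it can be replaced by one negative edge in parallel with a network of positive edges. We put the negative edge on the side away from the hub. There are now $n$ negative edges, which proves the first assertion.

If $b=2n+1$, the rim bounds a face with $n$ negative edges and one positive edge. If $b\le2n$, we arrange the same thing by first writing one syllable $\sigma_2^q$ as $\sigma_2^{q+1}\sigma_2^{-1}$.

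Suppose a face has $t\ge2$ negative edges and one positive edge. A Reidemeister II move inserts two parallel edges of opposite signs across the face. We place them so that the new positive edge forms a triangle with two consecutive negative edges. A Reidemeister III move replaces this triangle by a star with one negative edge and two positive edges. The total number of negative edges is the same as before these two moves, and there is now a face with $t-1$ negative edges and one positive edge. When $t$ reaches $1$, the face is a bigon, and a Reidemeister II move removes it. This leaves $n-1$ negative edges.
\end{proof}

\subsection{Turaev genus of closed 3-braids}

\begin{lemma}\label{sqp}
The braid \eqref{form} is conjugate to a strongly quasipositive braid if and only if $b\le3n$.
\end{lemma}

\begin{proof}
If $b\le 3n$, substitute $\sigma_2^{-1}=(\sigma_1\sigma_2)^{-1}\sigma_1$ and move the powers of $\sigma_1\sigma_2$ to the front. This writes $\beta$ as $(\sigma_1\sigma_2)^{3n-b}$ times a product of band generators.

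For the converse, let $B_3$ act on the tree dual to the Farey tessellation by
$$\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \sigma_2^{-1}\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
The full twist acts trivially, and \eqref{form} has translation length $a+b$. Each band generator moves the triangle with vertices $0,1,\infty$ to an adjacent triangle. So a product of $w$ band generators has translation length at most $w$. This gives $a+b\le 6n+a-b$, that is, $b\le3n$.
\end{proof}

\begin{theorem}\label{main}
Let $L$ be the closure of $h^n\sigma_1^{a_1}\sigma_2^{-1}\cdots\sigma_1^{a_b}\sigma_2^{-1}$, where $n,b\ge1$ and $a_i\ge0$. Then
$$g_T(L)=\dalt(L)=\begin{cases} n&\text{if } b>3n,\\ n-1&\text{if } b\le 2n+1.\end{cases}$$
\end{theorem}

\begin{proof}
The link $L$ is not split \cite{mur}, so every diagram $D$ of $L$ is connected. Propositions \ref{support} and \ref{lowrance} give $u(\ol D)\ge2n-w$. Theorem \ref{admissible} gives $u(D)\ge w-2$, and so $g(D)\ge n-1$ by \eqref{genus}. If $b>3n$, then Lemma \ref{sqp} and Corollary \ref{ubound} give $u(D)\ge w$, and so $g(D)\ge n$. The matching upper bounds are Proposition \ref{upper} and $g_T\le\dalt$.
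\end{proof}

\begin{corollary}\label{nonsqp}
Suppose that a $3$-braid has $n$ full twists in Murasugi's normal form, and that neither it nor its mirror is conjugate to a strongly quasipositive braid. Then its closure has $g_T=\dalt=|n|$.
\end{corollary}

\begin{proof}
The normal forms are listed in \cite[Theorem 4.5]{low}. Each is conjugate to a positive or negative braid, or is alternating with $n=0$, or is conjugate up to mirror image to \eqref{form} with $|n|$ in place of $n$. The first case is excluded and the second is immediate. In the third, Lemma \ref{sqp} gives $b>3|n|$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
For $n\ge2$ the closure of \eqref{form} has $w_{Kh}=n+1$ \cite[Theorem 4.10]{low}. So the bound $w_{Kh}-2\le g_T$ is sharp when $b\le2n+1$ and misses by one when $b>3n$. For example, the closure of $h^2\sigma_1\sigma_2^{-7}$ has Khovanov width three and Turaev genus two, and it is not almost alternating.

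The only closed $3$-braids whose Turaev genus remains undetermined are, up to mirror image, those of the form \eqref{form} with $2n+2\le b\le3n$. They bound quasipositive Seifert surfaces with $u=w-2$, so Theorem \ref{benn} gives no obstruction for them.
\end{remark}

\end{document}
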